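\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\title{Infinite Trees in Direct Sums of Banach Spaces With Separable Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two Banach spaces with separable dual are constructed, neither of which contains a bounded $\delta$-tree, although their direct sum does. Both fail the Radon--Nikod\'ym property. This cannot happen among strongly regular spaces or among spaces of Szlenk index $\omega$.
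\end{abstract}

\maketitle
\setcounter{section}{1}

A Banach space is superreflexive exactly when there is no $\delta>0$ for which its ball contains $\delta$-trees of every finite height \cite{J}. It has the Radon--Nikod\'ym Property (RNP) exactly when it contains no bounded $\delta$-bush \cite{DU}. Both are three-space properties, the first by Enflo, Lindenstrauss and Pisier \cite{ELP} and the second by Edgar (see \cite{DU}). A third property of this kind is the absence of bounded infinite $\delta$-trees, that is, the failure of the Infinite Tree Property (ITP). For dual spaces it is equivalent to RNP, by Stegall's theorem \cite{St}. Bourgain and Rosenthal \cite{BR} showed that in general it is strictly weaker. Ostrovskii \cite{O} characterized ITP metrically by means of the infinite diamond graph, and Basset, Lancien and Proch\'azka \cite{BLP} recently studied its ordinal versions and its behaviour under bi-Lipschitz embeddings.

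To our knowledge two basic questions have remained unanswered. The first is whether the failure of ITP is also a three-space property. The second is whether a space failing both RNP and ITP must contain $\ell^1$. The example of \cite{BR} has the Schur property, and so does its modification by Kadets and Werner \cite{KW}, which was used recently in \cite{Ba}.

We answer both questions negatively, the first already for direct sums. To every infinite $L\subset\N$ we associate a non-RNP space $X_L$ with separable dual, and we prove that $X_{L_1}\oplus\dots\oplus X_{L_k}$ has ITP if and only if $L_1\cup\dots\cup L_k$ is cofinite. The even and the odd numbers then give two spaces without bounded $\delta$-trees whose sum contains one. In the opposite direction, we show that a non-RNP space has ITP whenever it is strongly regular or has Szlenk index $\omega$.

The norms are built from admissible antichains of the dyadic tree and are interpolated, in the manner of \cite{DFJP}, with the measures on the Cantor set. This technique is due to Argyros and Deliyanni \cite{AD}, whose space contains a bounded $\delta$-tree. Our admissible families are variants of the Schreier families of \cite{AA}. The new point is the choice of scales, which makes the summands take turns in separating the branches of one tree. A failure of the three-space property by a direct sum was found earlier by Talagrand \cite{T}, for the property of not containing $L^1$.

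\medskip
We first fix notation. All spaces are real and $\N=\{1,2,\dots\}$. Let $\D$ be the set of finite sequences of zeros and ones, ordered by extension $\preceq$. The length of $s$ is $|s|$, and its immediate successors are $s0$ and $s1$. An {\bf antichain} is a set of pairwise incomparable elements. Each $t\in\D$ defines the clopen set $V_t$ of its extensions in $\Delta=\{0,1\}^{\N}$, and we put $V_F=\bigcup_{t\in F}V_t$. The space of finite signed measures on $\Delta$ is $M(\Delta)$, and $\lambda$ is the Haar probability measure. For a function $\varphi$ on $\D$ we write
\[
\E_n\,\varphi(s)=2^{-n}\sum_{|s|=n}\varphi(s).
\]

A {\bf tree} in a vector space is a family $(x_s)_{s\in\D}$ with $x_s=\frac12(x_{s0}+x_{s1})$ for all $s$. Its {\bf differences} are the vectors $d_s=\frac12(x_{s0}-x_{s1})$. It is a {\bf $\delta$-tree} if $\|d_s\|\ge\delta$ for all $s$. A Banach space has ITP if it contains a bounded $\delta$-tree for some $\delta>0$.

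\heading{1.a\quad The spaces $E_j$}

Put $n_0=0$ and define two increasing sequences by
\[
r_m=m^2\,4^{\,n_{m-1}+1},\qquad n_m=m\,r_m\qquad(m\ge1).
\]
For $m\ge1$ let
\[
\D_m=\{t\in\D:|t|=n_{m+1}\},\qquad \D_{\ge m}=\bigcup_{k\ge m}\D_k .
\]
We define families $\F_0,\F_1,\dots$ of finite antichains as follows.
\begin{itemize}
\item A set $F$ belongs to $\F_0$ if, for some $m$, we have $F\subset\D_m$ and $\lambda(V_F)\le2^{-n_m}$.
\item An antichain $F$ belongs to $\F_{j+1}$ if, for some $m$, it is covered by at most $2^{r_m}$ members of $\F_j$, all contained in $\D_{\ge m}$.
\end{itemize}
These families increase with $j$, are closed under taking subsets, and contain all singletons of $\D_{\ge1}$.

\begin{lem}\label{fam}
{\rm(i)} Each $\F_j$ is compact in the topology of pointwise convergence.

{\rm(ii)} If $m\ge j$, $F\in\F_j$ and $F\subset\D_{\ge m}$, then $\lambda(V_F)\le2^{-(m-j)r_m}$.
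\end{lem}

\begin{proof}
(i) Take a sequence $(F^k)$ in $\F_j$, and let $m_k$ be an integer witnessing that $F^k\in\F_j$. If $(m_k)$ is unbounded, a subsequence of $(F^k)$ tends to $\emptyset$. Otherwise we may assume that $m_k=m$ for all $k$. For $j=0$ only finitely many sets remain. For $j>0$ we may assume, by induction, that $F^k$ converges to some $F$ and that each of the $2^{r_m}$ covering sets converges in $\F_{j-1}$. The limits lie in $\D_{\ge m}$ and cover the antichain $F$, so $F\in\F_j$.

(ii) The case $j=0$ holds because $n_m=mr_m$. Let $m\ge j+1$, and let $F\subset\D_{\ge m}$ belong to $\F_{j+1}$ with witness $m'$. Put $k=\max(m,m')$. Intersecting the covering sets with $F$, we write $F$ as a union of at most $2^{r_k}$ members of $\F_j$ contained in $\D_{\ge k}$. By induction,
\[
\lambda(V_F)\le2^{r_k}2^{-(k-j)r_k}\le2^{-(m-j-1)r_m}.\qedhere
\]
\end{proof}

Fix an infinite set $L\subset\N$ and put $\D_L=\bigcup_{m\in L}\D_m$. For a function $y:\D_L\to\mathbb R$ let
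\[
p_j(y)=\sup\Big\{\sum_{t\in F}|y(t)|:\ F\in\F_j,\ F\subset\D_L\Big\}.
\]
Then $\|y\|_\infty\le p_0(y)\le p_1(y)\le\cdots$, and each $p_j$ is lower semicontinuous for pointwise convergence. Let $Q_my$ be the product of $y$ with the indicator of $\D_{\ge m}$, and set
\[
\tau_j(y)=\lim_{m\to\infty}p_j(Q_my),\qquad
E_j=\{y:\ p_j(y)<\infty,\ \tau_j(y)=0\}.
\]
With the norm $p_j$, the space $E_j$ is a Banach space in which the finitely supported functions are dense.

\begin{prop}\label{dual}
Each $E_j$ has separable dual.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $\{-1,0,1\}$-valued functions on $\D_L$ whose support belongs to $\F_j$. It is countable, and it is compact by Lemma \ref{fam}(i). The natural pairing embeds $E_j$ isometrically into $C(\Omega)$, whose dual $\ell^1(\Omega)$ is separable.
\end{proof}

To a measure $\mu\in M(\Delta)$ we associate the function $\widehat\mu(t)=\mu(V_t)$, $t\in\D_L$. Since the members of $\F_j$ are antichains,
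\begin{equation}\label{mass}
\tau_j(\widehat\mu)\le p_j(\widehat\mu)\le\|\mu\|.
\end{equation}

\begin{lem}\label{var}
For every $\mu\in M(\Delta)$ and $x\in E_j$ we have $\tau_j\big(\widehat{|\mu|}\big)\le p_j(x-\widehat\mu)$.
\end{lem}

\begin{proof}
Put
\[
\eta(t)=|\mu|(V_t)-|\mu(V_t)|=2\min\{\mu^+(V_t),\mu^-(V_t)\}.
\]
If $F$ is an antichain of extensions of $u$, then $\sum_{t\in F}\eta(t)\le\eta(u)$. So, for an antichain $F$ whose elements have length at least $n$,
\[
\sum_{t\in F}\eta(t)\le\sum_{|u|=n}\eta(u)=\|\mu\|-\sum_{|u|=n}|\mu(V_u)| .
\]
The right side tends to $0$ as $n\to\infty$. Hence $\tau_j\big(\widehat{|\mu|}\big)=\tau_j(\widehat\mu)$. Since $\tau_j(x)=0$, this number equals $\tau_j(x-\widehat\mu)$, which is at most $p_j(x-\widehat\mu)$.
\end{proof}

\heading{1.b\quad The spaces $X_L$}

For $y\in E_j$ define
\[
|y|_j=\inf\big\{2^{-j}\|\mu\|+p_j(y-\widehat\mu):\ \mu\in M(\Delta)\big\}.
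\]
By \eqref{mass}, $2^{-j}p_j(y)\le|y|_j\le p_j(y)$. Thus $|\cdot|_j$ is an equivalent norm on $E_j$, and $|\cdot|_0=p_0$. Our space is
\[
X_L=\Big\{y\in\bigcap_{j\ge0}E_j:\ \|y\|=\Big(\sum_{j\ge0}|y|_j^2\Big)^{1/2}<\infty\Big\}.
\]
It is isometric to the diagonal of the $\ell^2$-sum of the spaces $(E_j,|\cdot|_j)$. The diagonal is closed, because the coordinates are continuous on every $E_j$. By Proposition \ref{dual}, $X_L$ is a Banach space with separable dual.

Let $\lambda_s$ be the normalized restriction of $\lambda$ to $V_s$.

\begin{prop}\label{haar}
The family $(\widehat\lambda_s)_{s\in\D}$ is a bounded tree in $X_L$. Its differences satisfy $\|d_s\|\ge1$ whenever $n_m\le|s|<n_{m+1}$ and $m\in L$. In particular $X_L$ fails RNP.
\end{prop}

\begin{proof}
Since $\lambda_s\le2^{|s|}\lambda$, Lemma \ref{fam}(ii) gives $\widehat\lambda_s\in E_j$ for all $j$. Also $|\widehat\lambda_s|_j\le2^{-j}$, so $\|\widehat\lambda_s\|\le2$.

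Let $n_m\le|s|<n_{m+1}$ with $m\in L$, and put $F=\{t\in\D_m:s\preceq t\}$. Then $\lambda(V_F)=2^{-|s|}\le2^{-n_m}$, so $F\in\F_0$. Every $t\in F$ extends exactly one of $s0$ and $s1$. Therefore
\[
\|d_s\|\ge p_0(d_s)\ge\frac12\sum_{t\in F}|\lambda_{s0}(V_t)-\lambda_{s1}(V_t)|=1 .
\]
As $L$ is infinite, the bounded martingale $\omega\mapsto\widehat\lambda_{\omega|n}$ diverges at every $\omega\in\Delta$.
\end{proof}

We have to show that no other tree can keep its differences large when $L$ has infinitely many gaps. The reason is the following. If $m-1\notin L$, the coordinates outside $\D_{\ge m}$ are too few to account for $r_m$ levels of large differences. On the other hand, each of those levels has at most $2^{r_m}$ nodes. So the sets that detect their differences inside $\D_{\ge m}$ can be merged into one admissible set, and this set detects a single measure which does not depend on $m$. The next lemma produces that measure.

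Let $(x_s)$ be a tree in the unit ball of $X_L$, with differences $d_s$. By convexity, $\E_n|x_s|_j^2$ increases with $n$. We denote its limit by $c_j$, so that
\begin{equation}\label{cj}
\sum_{j\ge0}c_j\le1 .
\end{equation}

\begin{lem}\label{lift}
For every $i\ge0$ there are a tree $(\mu_s)$ in $M(\Delta)$ and a tree $(\sigma_s)$ of positive measures such that
\begin{itemize}
\item[(i)] $\E_n\,p_i(x_s-\widehat\mu_s)\le\sqrt{c_i}$ for all $n$;
\item[(ii)] $|\mu_s|\le\sigma_s$ for all $s$;
\item[(iii)] $\tau_i(\widehat\sigma_\emptyset)\le\sqrt{c_i}$.
\end{itemize}
\end{lem}

\begin{proof}
For $k\ge1$ and $|u|=k$ choose $\nu^k_u\in M(\Delta)$ with
\[
2^{-i}\|\nu^k_u\|+p_i\big(x_u-\widehat{\nu^k_u}\big)\le|x_u|_i+1/k .
\]
For $|s|<k$ let $\nu^k_s$ be the average of the $\nu^k_u$ over $u\succeq s$, $|u|=k$. All these measures have norm at most $2^{i+1}$. By convexity and the Cauchy--Schwarz inequality,
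\[
\E_n\,p_i\big(x_s-\widehat{\nu^k_s}\big)\le\sqrt{c_i}+1/k\qquad(n\le k).
\]
Pass to a subsequence of the integers $k$ along which $\nu_s^k$ converges weak$^*$ to some $\mu_s$, for every $s$. Then $(\mu_s)$ is a bounded tree. The sets $V_t$ are clopen, so (i) follows from the lower semicontinuity of $p_i$.

For fixed $s$, consider the average of the $|\mu_u|$ over $u\succeq s$, $|u|=k$. These positive measures increase with $k$ and are bounded in norm, so they converge in norm to a measure $\sigma_s$. Clearly $(\sigma_s)$ is a tree and (ii) holds. Finally, \eqref{mass}, Lemma \ref{var} and (i) give
\[
\tau_i(\widehat\sigma_\emptyset)\le\limsup_k\E_k\,\tau_i\big(\widehat{|\mu_u|}\big)\le\sqrt{c_i}.\qedhere
\]
\end{proof}

\begin{lem}\label{high}
For every $j$ we have $\displaystyle\lim_{m\to\infty}\ \max_{n\le r_m}\ \E_n\,p_j(Q_md_s)=0$.
\end{lem}

\begin{proof}
Take $i>j$ and the trees of Lemma \ref{lift}. Put $\rho_s=\frac12(\mu_{s0}-\mu_{s1})$. Then
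\[
|\rho_s|\le\tfrac12(\sigma_{s0}+\sigma_{s1})=\sigma_s,\qquad
\E_n\,p_j(d_s-\widehat\rho_s)\le\sqrt{c_i}.
\]
Let $n\le r_m$. For each $s$ of length $n$ choose any $F_s\in\F_j$ contained in $\D_L\cap\D_{\ge m}$. Let $F$ be the set of minimal elements of $\bigcup_{|s|=n}F_s$. It is an antichain, and $V_{F_s}\subset V_F$ for every $s$. Since $2^n\le2^{r_m}$, we have $F\in\F_{j+1}\subset\F_i$. Hence
\[
\E_n\sum_{t\in F_s}|\rho_s(V_t)|\le\E_n\,\sigma_s(V_F)=\sigma_\emptyset(V_F)\le p_i(Q_m\widehat\sigma_\emptyset).
\]
Taking the supremum over all choices of the sets $F_s$, we obtain
\[
\max_{n\le r_m}\E_n\,p_j(Q_md_s)\le p_i(Q_m\widehat\sigma_\emptyset)+\sqrt{c_i}.
\]
By Lemma \ref{lift}(iii), the upper limit of the left side as $m\to\infty$ is at most $2\sqrt{c_i}$. By \eqref{cj}, $c_i\to0$ as $i\to\infty$.
\end{proof}

\begin{prop}\label{main}
Suppose that $G=\{m\ge2:m-1\notin L\}$ is infinite. Then the differences of every bounded tree in $X_L$ satisfy
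\[
\lim_{m\in G}\ \frac1{r_m}\sum_{n<r_m}\E_n\|d_s\|=0 .
\]
\end{prop}

\begin{proof}
We may assume that the tree $(x_s)$ lies in the unit ball. For each $t\in\D_L$ the scalar tree $(x_s(t))_s$ is bounded by $1$, and
\[
\E_n\,d_s(t)^2=\E_{n+1}\,x_s(t)^2-\E_n\,x_s(t)^2 .
\]
Thus $\sum_n\E_n\,d_s(t)^2\le1$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{scalar}
\frac1{r_m}\sum_{n<r_m}\E_n|d_s(t)|\le r_m^{-1/2}.
\end{equation}

Let $m\in G$. Every $t\in\D_L\setminus\D_{\ge m}$ lies in some $\D_k$ with $k\le m-2$, so $|t|\le n_{m-1}$. There are at most $2^{n_{m-1}+1}=r_m^{1/2}/m$ such nodes. Summing \eqref{scalar} over them gives, for every $j$,
\[
\frac1{r_m}\sum_{n<r_m}\E_n\,p_j(d_s-Q_md_s)\le\frac1m .
\]
Together with Lemma \ref{high}, this yields
\begin{equation}\label{pj}
\lim_{m\in G}\ \frac1{r_m}\sum_{n<r_m}\E_n\,p_j(d_s)=0\qquad\text{for every }j .
\end{equation}

It remains to return to the norm of $X_L$. By convexity,
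\[
\E_n|d_s|_i^2\le\E_{n+1}|x_s|_i^2\le c_i .
\]
Moreover $|d_s|_i\le p_j(d_s)$ for $i\le j$. Hence, for all $n$ and $j$,
\[
\E_n\|d_s\|\le(j+1)\,\E_n\,p_j(d_s)+\Big(\sum_{i>j}c_i\Big)^{1/2}.
\]
Average over $n<r_m$ and apply \eqref{pj}. Then let $j\to\infty$ and use \eqref{cj}.
\end{proof}

\begin{thm}\label{sum}
Let $L_1,\dots,L_k$ be infinite subsets of $\N$. Each $X_{L_i}$ has separable dual and fails RNP. The space $X_{L_1}\oplus\dots\oplus X_{L_k}$ has ITP if and only if $L_1\cup\dots\cup L_k$ is cofinite.
\end{thm}

\begin{proof}
The first assertion has already been proved. Give the direct sum the $\ell^1$-norm.

Suppose that the union contains every $m\ge m_0$. Consider the tree whose $i$-th component is the tree $(\widehat\lambda_s)$ of $X_{L_i}$. By Proposition \ref{haar} it is bounded, and its differences have norm at least $1$ at all nodes of length at least $n_{m_0}$. The part above any such node is a bounded $1$-tree.

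Suppose now that $G=\{m\ge2:m-1\notin L_1\cup\dots\cup L_k\}$ is infinite, and take any bounded tree in the sum. Proposition \ref{main} applies to each component along the common set $G$. So $r_m^{-1}\sum_{n<r_m}\E_n\|d_s\|$ tends to $0$ along $G$. For a $\delta$-tree these averages would all be at least $\delta$.
\end{proof}

\begin{cor}
For every $k\ge2$ there are $k$ Banach spaces with separable dual, all failing RNP, such that their direct sum has ITP while the sum of any $k-1$ of them does not. In particular, the failure of ITP is not a three-space property, and it does not imply RNP for spaces with separable dual.
\end{cor}

\begin{proof}
Apply Theorem \ref{sum} to the residue classes modulo $k$.
\end{proof}

\begin{rem}
By \cite[Theorem 1.1]{BLP}, a Banach space which embeds bi-Lipschitzly into a separable space failing ITP also fails ITP. It follows that $X_L$ does not embed bi-Lipschitzly into $X_{L'}$ when $L\setminus L'$ is infinite. Indeed, choose an infinite set $M$ whose complement is an infinite subset of $L\setminus L'$. Then $X_L\oplus X_M$ has ITP and $X_{L'}\oplus X_M$ does not. An almost disjoint family of sets $L$ therefore gives continuum many examples, none of which embeds bi-Lipschitzly into another.
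\end{rem}

\heading{1.c\quad Sets which contain trees}

The last part of the paper shows that such examples cannot be found in two natural classes of spaces.

Let $K$ be a nonempty closed bounded convex set. Its {\bf slices} are the sets
\[
S(g,\alpha)=\{x\in K:g(x)>\sup g(K)-\alpha\},\qquad g\in X^*,\ \alpha>0 .
\]
The set $K$ has RNP if each of its nonempty closed convex subsets has slices of arbitrarily small diameter. It is {\bf strongly regular} if each such subset has convex combinations of slices of arbitrarily small diameter.

We use two standard facts. Bourgain's lemma says that every nonempty relatively weakly open subset of $K$ contains a convex combination of slices of $K$ \cite[Lemma II.1]{GGMS}. Choquet's lemma says that, in a compact convex set, the open slices containing an extreme point form a neighbourhood base at that point. Small combinations of slices were used to build bushes by Schachermayer \cite{S}, and the passage from approximate to exact trees by averaging is familiar from \cite{KR}.

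\begin{lem}\label{slices}
Let $K\subset B_X$ be strongly regular, and suppose that all its slices have diameter greater than $\delta>0$. Let $S$ be a slice of $K$ and let $\eps>0$.
\begin{itemize}
\item[(a)] For every $f\in X^*$, $S$ contains a slice on which the oscillation of $f$ is less than $\eps$.
\item[(b)] There are slices $S',S''\subset S$ and a norm one functional $h$ with $h(x')-h(x'')\ge\delta/2$ for all $x'\in S'$, $x''\in S''$.
\item[(c)] For all large $\ell$ there are slices $S_1,\dots,S_{2^\ell}\subset S$, not necessarily distinct, with $\diam\big(2^{-\ell}\sum_iS_i\big)<\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Write $S=S(g,\alpha)$. Let $\widetilde K$ be the weak$^*$ closure of $K$ in $X^{**}$, and let $\widetilde S$ be its open slice defined by $g$ and $\alpha$. Let $P$ be the set of extreme points of $\widetilde K$ lying in $\widetilde S$. It is nonempty. A weak$^*$ open slice of $\widetilde K$ meets $K$ in a slice of $K$, so (a) follows from Choquet's lemma at a point of $P$.

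In the same way, (b) follows once we know that $\diam P>\delta/2$. Suppose otherwise. The weak$^*$ closed convex hull $C$ of $P$ then has diameter at most $\delta/2$. By the Krein--Milman theorem, $\widetilde K$ is the convex hull of $C\cup(\widetilde K\setminus\widetilde S)$. Hence each point of $S(g,\eta\alpha)$ is within $2\eta$ of $C$. For $\eta=\delta/8$ this slice has diameter at most $\delta$, a contradiction.

For (c), let $0<\eta<\min(1,\eps/5)$. The norm closure of $S(g,\eta\alpha)$ has a convex combination of slices of diameter less than $\eta$. Each of these slices meets $S(g,\eta\alpha)$ in a nonempty relatively weakly open subset of $K$. By Bourgain's lemma, $S(g,\eta\alpha)$ therefore contains a convex combination $\sum_i\theta_iT_i$ of slices of $K$ with diameter less than $\eta$.

Evaluating $g$ shows that the $T_i$ not contained in $S$ have total weight less than $\eta$. Replace each of them by $S$. For large $\ell$, replace also the weights by multiples of $2^{-\ell}$ with sum $1$ and total error less than $\eta$. Each of these two changes increases the diameter by at most $2\eta$. Since slices are convex, repeating them gives the required average.
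\end{proof}

\begin{lem}\label{phase}
Let $K$ and $\delta$ be as in Lemma \ref{slices}, let $A,B$ be slices of $K$, and let $\eps>0$. For all large $\ell$ there are slices $A_u\subset A$ and $B_u\subset B$, $|u|=\ell$, with the following properties.
\begin{itemize}
\item[(i)] $\diam\big(2^{-\ell}\sum_uB_u\big)<\eps$.
\item[(ii)] Let $C_v$ be the average of the sets $\frac12(A_u+B_u)$ over $u\succeq v$, $|u|=\ell$. Then $\dist(C_{v0},C_{v1})\ge\delta/8$ whenever $|v|<\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Choose the $B_u$ by Lemma \ref{slices}(c). They will be shrunk finitely many times, which preserves (i). Put $A_\emptyset=A$, and treat the nodes $v$ with $|v|<\ell$ in order of increasing length.

Given $A_v$, take $S',S''\subset A_v$ and $h$ from Lemma \ref{slices}(b). By Lemma \ref{slices}(a), shrink every $B_u$ with $u\succeq v$ so that $h$ oscillates by less than $\delta/8$ on it. For $i=0,1$ let $\beta_i$ be the value of $h$ at some point of the average of the $B_u$, $u\succeq vi$. Put
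\[
(A_{v0},A_{v1})=\begin{cases}(S',S'')&\text{if }\beta_0\ge\beta_1,\\ (S'',S')&\text{otherwise.}\end{cases}
\]
At the end of the process, a point of $C_{vi}$ has the form $\frac12(a_i+b_i)$ with $a_i\in A_{vi}$ and $|h(b_i)-\beta_i|\le\delta/8$. By our choice of order, the values of $h$ on $C_{v0}$ and on $C_{v1}$ differ by at least $\frac12(\delta/2-\delta/4)=\delta/8$.
\end{proof}

\begin{thm}\label{pos}
Let $K$ be a closed bounded convex subset of a Banach space $X$, and suppose that $K$ fails RNP. If $K$ is strongly regular, or if $X$ has Szlenk index at most $\omega$, then $K$ contains a $\gamma$-tree for some $\gamma>0$.
\end{thm}

\begin{proof}
{\it Suppose first that $K$ is strongly regular.} After passing to a subset and scaling, we are in the situation of Lemma \ref{slices}. We construct integers $0=k_0<k_1<\cdots$ and slices $A_s,B_s$ for $|s|=k_p$, starting with $A_\emptyset=B_\emptyset=K$.

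At stage $p$ apply Lemma \ref{phase} to each pair $(A_s,B_s)$ with $|s|=k_p$, using $\eps=2^{-p}$ and a common $\ell$. When $p$ is odd, exchange the roles of $A$ and $B$. Put $k_{p+1}=k_p+\ell$, and denote the new slices by $A_{su},B_{su}$.

For $k_p\ge|s|$ let $H_{s,p}$ be the average of the sets $\frac12(A_u+B_u)$ over $u\succeq s$, $|u|=k_p$. These subsets of $K$ decrease as $p$ increases, and so do the averages of the $A_u$ and of the $B_u$ separately. By (i) of Lemma \ref{phase}, the even stages make the diameter of the $B$-averages tend to $0$, and the odd stages do the same for the $A$-averages. So the closures of the $H_{s,p}$ have exactly one common point $x_s\in K$.

For large $p$ we have $H_{s,p}=\frac12(H_{s0,p}+H_{s1,p})$, so $(x_s)$ is a tree. By (ii) of Lemma \ref{phase}, it is a $\delta/16$-tree.

\smallskip
{\it Suppose now that $X$ has Szlenk index at most $\omega$ and that $K$ is not strongly regular.} By \cite{KOS} and \cite{R}, $X$ has an equivalent norm which is asymptotically uniformly smooth of power type $q$ for some $q>1$. For this norm there is a constant $C$ such that
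\begin{equation}\label{aus}
\limsup_\alpha\|y+u_\alpha\|^q\le\|y\|^q+C\limsup_\alpha\|u_\alpha\|^q
\end{equation}
for every $y\in X$ and every bounded weakly null net $(u_\alpha)$.

After passing to a subset and scaling, we may assume that $K\subset B_X$ and that all convex combinations of slices of $K$ have diameter greater than some $\delta>0$. By Bourgain's lemma, for each $a\in K$ there is then a weakly null net $(u_\alpha)$ with $a+u_\alpha\in K$ and $\delta/2<\|u_\alpha\|\le2$.

Take any $a_\emptyset\in K$ and run through the nodes $w\in\D$ in order of increasing length. At the node $w$ choose a vector $u_w$ from a net of this kind at $a_w$, and a norm one functional $h_w$ with $h_w(u_w)>\delta/2$. Put $a_{w0}=a_w+u_w$ and $a_{w1}=a_w$. Let $C'=2^qC+1$. By weak nullity and \eqref{aus}, we can meet the following finitely many requirements on $u_w$.
\begin{itemize}
\item $|h_v(u_w)|\le2^{-|w|-2}\delta$ for all $v$ with $|v|<|w|$.
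\item $\|y+u_w\|^q\le\|y\|^q+C'$ for every $s\preceq w$, where $y$ is the sum of the vectors $u_{w'}$ already chosen with $w'\succeq s$ and $|w'|=|w|$.
\end{itemize}
The second requirement gives
\[
\Big\|\sum_{w\succeq s,\ |w|=n}u_w\Big\|\le\big(C'\,2^{\,n-|s|}\big)^{1/q}.
\]
Hence the series
\[
x_s=a_s+\sum_{n\ge|s|}2^{|s|-n-1}\sum_{w\succeq s,\ |w|=n}u_w
\]
converges. Its partial sums are the averages of the $a_w$ over the extensions $w$ of $s$ of a fixed length. So $(x_s)$ is a tree in $K$. By the first requirement, $|h_v(x_{vi}-a_{vi})|\le\delta/8$ for $i=0,1$. Therefore $h_v(x_{v0}-x_{v1})\ge\delta/4$ for every $v$, and $(x_s)$ is a $\delta/8$-tree.
\end{proof}

\begin{rem}
By Theorem \ref{pos}, a closed bounded convex subset of a space failing ITP has RNP as soon as it is strongly regular. In particular, RNP and the point of continuity property agree on the closed bounded convex subsets of every such space. This is the property established for the space of \cite{AD}. It also follows that, when $L$ has infinite complement, $X_L$ is not strongly regular and has Szlenk index greater than $\omega$. We do not know the least possible Szlenk index of a space failing both RNP and ITP.
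\end{rem}

\end{document}
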